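\documentclass[aps,prd,amssymb,amsfonts,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Optimal Bound on the Equation of State of General Matter in the Presence of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far gravity can move the averaged equation of state away from the conventional one.
The matter is any stable fluid whose adiabatic index does not exceed a constant $\Gamma$; it may be interacting, degenerate, or split into several phases.
It fills a container of any shape in any static field, Newtonian or general relativistic, self-gravity included.
We compare its averaged pressure $\bar P$ with the pressure $P_0$ that the conventional equation of state assigns to the same entropy, particle numbers, and volume.
For each hydrostatic profile, we obtain a necessary and sufficient condition for a value of $P_0$ to occur.
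This gives an optimal bound in terms of the characteristic $X$ of gravity, valid at any field strength, which reads $|\sqrt{P_0/\bar P}-1|\le\sqrt X$ for $\Gamma=2$.
In a rectangular box, the largest possible relative correction is $\sqrt{\Gamma X/2}+O(X)$, whereas the known correction for the ideal gas is $X^2/9$.
We also bound the total error of the conventional equation of state over a Newtonian star, including its surface.
\end{abstract}
\maketitle

\section{INTRODUCTION}

The equation of state (EOS) tells how the pressure of matter responds to compression, and no model of a white dwarf or a neutron star can be built without it.
It is normally calculated for homogeneous matter.
Any finite portion of matter in a gravitational field, however, is stratified, so its averaged pressure and density need not obey that relation.
We ask how large the discrepancy can be.

The closest work is that of Kim and Kang~\cite{KK}, who built on Ref.~\cite{Landsberg}.
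For an adiabatic monatomic ideal gas in a box of height $2L$ in a constant Newtonian gravity $g$, they found
\begin{equation}\label{KK}
\bar P=K\bar\rho^{5/3}\left(\frac{Xe^{X\coth X-1}}{\sinh X}\right)^{2/3},
\qquad X=\frac{\bar\rho gL}{\bar P},
\end{equation}
where a bar denotes a volume average.
The relative correction begins with $X^2/9$, and they concluded that the conventional EOS can be trusted for $X\ll1$.
Kim and Ji~\cite{KJ} extended the calculation to the classical ideal gas in Rindler spacetime.
Sourtzinou and Anastopoulos~\cite{SA} made the field a thermodynamic variable and worked out classical, quantum, and self-gravitating ideal gases.
For a general simple fluid, Nakagawa {\it et al.}~\cite{NS} constructed the global thermodynamics to first order in a weak constant field, with attention to liquid-gas coexistence.
Averaged and local descriptions of neutron star matter were compared within a Skyrme model in Ref.~\cite{Adam}.
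In a different direction, the {\it local} EOS was shown to keep its flat-space form under gravitational redshift~\cite{Li,BJ}.
To our knowledge, no bound on the averaged adiabatic EOS has been given for general matter.
In this work, we find the best possible one, Eqs.~\eqref{master} and \eqref{main}.
It proves the criterion $X\ll1$ for general matter and general static fields, and it shows that the error can be of order $\sqrt X$.

Let us first put the conventional EOS in a suitable form.
A homogeneous state has densities $q=(s,n_1,n_2,\dots)$ of entropy and conserved particles, with conjugate variables $\theta=(T,\mu_1,\mu_2,\dots)$.
Its energy density and pressure satisfy $\epsilon+P=q\cdot\theta$.
Mixtures of coexisting phases are counted as homogeneous states.
Thermodynamic stability means that $\epsilon(q)$ is convex with slope $\theta$, so any two states, primed and unprimed, satisfy
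\begin{equation}\label{stab}
P'\ge q\cdot\theta'-\epsilon .
\end{equation}
An adiabatic compression by a factor $t$ takes $q$ to $tq$, and the first law reads $d[\epsilon(tq)/t]=P(tq)\,dt/t^2$.
We assume that $P\ge0$ and that the adiabatic index $d\log P/d\log t$ never exceeds a constant $\Gamma>1$.\footnote{Ideal gases of any statistics, relativistic or not, have index at most $5/3$. For self-bound matter, assume instead that the adiabatic bulk modulus is at most $\Gamma(P+B)$ with a constant $B$. All results then hold with $P\to P+B$ and $\epsilon\to\epsilon-B$.}
Then $P(tq)\le t^\Gamma P$ for $t>1$, and the reverse holds for $t<1$.
In both cases, integration of the first law gives
\begin{equation}\label{env}
\frac{\epsilon(tq)}{t}\le\epsilon+P\,\frac{t^{\Gamma-1}-1}{\Gamma-1}.
\end{equation}
Applying Eq.~\eqref{stab} to the state $tq$ and using Eq.~\eqref{env}, we get
$$
q\cdot(\theta'-\theta)+\kappa P\le\frac{P'}{t}+\frac{P\,t^{\Gamma-1}}{\Gamma-1},
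\qquad \kappa\equiv\frac{\Gamma}{\Gamma-1}.
$$
The right-hand side is smallest at $t^\Gamma=P'/P$, understood as a limit if a pressure vanishes.
Therefore,
\begin{equation}\label{two}
q\cdot(\theta'-\theta)\le\kappa\,y^{\kappa-1}(y'-y),\qquad y\equiv P^{1/\kappa}.
\end{equation}
Because $q=\nabla_\theta P$, this says that $y$ is a convex function of $\theta$.
At a phase transition, $\nabla y$ stands for the slope of any supporting plane.

No information has been lost in this step.
The right-hand side of Eq.~\eqref{two} is at most $P'-P$, which returns Eq.~\eqref{stab}.
For $q'=tq$, adding $t$ times Eq.~\eqref{two} to the same inequality with the states exchanged gives $(y'-y)(ty^{\kappa-1}-y'^{\,\kappa-1})\ge0$.
Thus, $P'$ lies between $P$ and $t^\Gamma P$, which returns the bound on the index.
The case $t=1$ shows that $q$ fixes the pressure uniquely.
We call a substance {\it admissible} if it obeys Eq.~\eqref{two}.
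Constraints of this kind between two states, based on stability and a limit on stiffness, are familiar in the theory of dense matter at zero~\cite{KoKu} and finite~\cite{hot} temperatures.
What we add is their use for stratified matter and the proof that the outcome is optimal.

\section{THERMALLY ISOLATED MATTER IN STATIC GRAVITY}

Consider an admissible substance in equilibrium in a container of any shape.
We assume local equilibrium, {\it i.e.}, that the field varies slowly on microscopic scales and that surface energies are negligible.
In a Newtonian potential $\Phi$, the quantities $T$ and $\mu_a+m_a\Phi$ are uniform.
In a static spacetime with $\alpha=\sqrt{-g_{00}}$, the quantities $\alpha T$ and $\alpha\mu_a$ are uniform~\cite{TK}.
Both conditions take the form
\begin{equation}\label{line}
\theta(\psi)=\theta_{\rm top}+\psi\,{\bf e},\qquad 0\le\psi\le\Delta,
\qquad w\equiv q\cdot{\bf e}=\frac{dP}{d\psi}\ge0,
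\end{equation}
where the depth $\psi$ is a function of position and the last relation is the balance equation.
Explicitly, with $c=1$,
\begin{equation}\label{dict}
\begin{array}{llll}
\mbox{Newtonian:}\quad&\psi=\Phi_{\max}-\Phi,\quad&{\bf e}=(0,m_1,m_2,\dots),\quad&w=\rho,\\[3pt]
\mbox{relativistic:}\quad&\psi=\alpha_{\max}/\alpha-1,\quad&{\bf e}=\theta_{\rm top},&w=(\epsilon+P)/(1+\psi).
\end{array}
\end{equation}
Here, $\Phi$ and $\alpha$ describe the total field, including the part produced by the matter itself.
A bar or $\av{\cdots}$ denotes the average over proper volume.
We define the characteristic of gravity by
\begin{equation}\label{X}
X\equiv\frac{\bar w\,\Delta}{2\bar P}.
\end{equation}
For a rectangular box in constant Newtonian gravity, $\Delta=2gL$, and this is the $X$ of Eq.~\eqref{KK}.

Let the subscript $0$ label the homogeneous state with densities $\bar q$.
It has the same entropy, particle numbers, and volume as the stratified matter.
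In an adiabatic process, $P_0$ therefore follows the conventional EOS; for the monatomic gas, $P_0=K\bar\rho^{5/3}$.
The effect of gravity is measured by the ratio
$$
\xi\equiv P_0/\bar P .
$$

We now use Eq.~\eqref{two} twice.
First, we take the local state as unprimed and the state $0$ as primed, and average over the container.
Second, we take the state $0$ as unprimed and the state at an arbitrary depth $\sigma$ as primed.
This gives
\begin{align}
\bar q\cdot\theta_0-\av{q\cdot\theta}&\le\kappa\left[y_0\av{y^{\kappa-1}}-\bar P\right],\label{first}\\
\bar q\cdot[\theta(\sigma)-\theta_0]&\le\kappa\left[y_0^{\kappa-1}y(\sigma)-P_0\right].\label{second}
\end{align}
The unknown $\theta_0$ cancels in the sum.
By Eq.~\eqref{line}, the left-hand sides add up to $-\av{w(\psi-\sigma)}$, and we obtain
\begin{equation}\label{master}
\kappa\left[\bar P+P_0-y_0\av{y^{\kappa-1}}-y_0^{\kappa-1}y(\sigma)\right]\le\av{w(\psi-\sigma)}
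\qquad\mbox{for all }0\le\sigma\le\Delta .
\end{equation}
Apart from $P_0=y_0^\kappa$ and $\Gamma$, this involves only the hydrostatic profile.
The entropy, the temperature, and the composition have dropped out.

Equation~\eqref{master} is also sufficient.
To see this, fix the container, the field, and a positive, nondecreasing, convex profile $y(\psi)$ of bounded slope.
Let $y_0>0$ satisfy Eq.~\eqref{master}.
We build a substance with one particle species as a maximum of planes, a standard device of convex analysis~\cite{convex}.
Choose a point $\theta_0$ of the $(T,\mu)$ plane off the line~\eqref{line}.
For each $\sigma$, let $\ell_\sigma(\theta)$ be the affine function that equals $y_0$ at $\theta_0$ and coincides on the line with a tangent to $y(\psi)$ at $\sigma$.
Define
\begin{equation}\label{model}
q(\psi)=\kappa\,y(\psi)^{\kappa-1}\nabla\ell_\psi,\qquad
\hat\ell(\theta)=y_0+\frac{\bar q\cdot(\theta-\theta_0)}{\kappa y_0^{\kappa-1}},\qquad
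P(\theta)=\Big[\max\big\{0,\ \hat\ell(\theta),\ \sup_\sigma\ell_\sigma(\theta)\big\}\Big]^{\kappa}.
\end{equation}
This substance is admissible because $P^{1/\kappa}$ is convex.
Since $\ell_\psi(\theta_0)=y_0$, Eq.~\eqref{first} holds as an equality.
Equation~\eqref{master} then reduces to Eq.~\eqref{second}, which states that $\hat\ell(\theta(\sigma))\le y(\sigma)$.
The tangents also lie below the convex profile.
Hence, the maximum at depth $\psi$ is attained by $\ell_\psi$, and the substance has the prescribed pressure and the densities $q(\psi)$ there.
At $\theta_0$, the maximum equals $y_0$ and is attained by $\hat\ell$.
The homogeneous state with densities $\bar q$ thus has the pressure $y_0^\kappa$, as required.\footnote{The densities can be made nonnegative. In Newtonian gravity, $n\ge0$ because $y$ is nondecreasing. If $y_0\ge y(0)$, the choice $\theta_0=(2T,\mu(0))$ gives $s\ge0$, because every tangent is at most $y(0)$ at $\psi=0$. Otherwise, take $\theta_0=(T/2,\mu(\Delta))$ and note that every tangent is at least $y(0)$ at $\psi=\Delta$. In the relativistic case, with $T_{\rm top},\mu_{\rm top}>0$, one has $s,n\ge0$ if $T_0/T_{\rm top}\le1+\psi+(y_0-y)/(dy/d\psi)\le\mu_0/\mu_{\rm top}$ at all depths. When $\epsilon\ge P/(\Gamma-1)$, {\it i.e.}, $(1+\psi)\,dy/d\psi\ge y$, this holds for small $T_0$ and large $\mu_0$. The limit $t\to0$ of Eq.~\eqref{env} shows that matter of nonnegative energy always has $\epsilon\ge P/(\Gamma-1)$.}
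The profile fixes $\rho$ or $\epsilon$ through Eqs.~\eqref{line} and \eqref{dict}, so the construction leaves the self-gravity unchanged.
We conclude that {\it for a given container, field, and profile, a value $P_0>0$ occurs for some admissible substance if and only if it satisfies Eq.~\eqref{master}.}

Next, we eliminate the profile.
Let $\psi_*$ be a depth at which the pressure equals $\bar P$, and put $\sigma=\psi_*$ in Eq.~\eqref{master}.
Because $y^{\kappa-1}=P^{1/\Gamma}$ is concave in $P$, we have $\av{y^{\kappa-1}}\le\bar P^{1/\Gamma}$.
The left-hand side is then at least $\kappa\bar P(1+\xi-\xi^{1/\kappa}-\xi^{1/\Gamma})$, which factorizes since $1/\kappa+1/\Gamma=1$.
Using $\psi-\psi_*\le\Delta$ on the right, we arrive at our main bound,
\begin{equation}\label{main}
F(\xi)\equiv\frac{\Gamma}{\Gamma-1}\left(1-\xi^{1/\Gamma}\right)\left(1-\xi^{1-1/\Gamma}\right)\le Y\le2X,
\qquad Y\equiv\frac{\av{w(\psi-\psi_*)}}{\bar P}.
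\end{equation}
It holds for every admissible substance, container, and static field.
In Newtonian gravity, $Y\bar PV$ is the work needed to bring all the matter to the level of mean pressure.
The function $F$ is convex and vanishes only at $\xi=1$, where $F\simeq(\xi-1)^2/\Gamma$.
Equation~\eqref{main} therefore confines $\xi$ to an interval that shrinks to the point $1$ as $X\to0$.
In particular, all matter with adiabatic index at most $2$ obeys
\begin{equation}\label{G2}
\Big|\sqrt{P_0/\bar P}-1\Big|\le\sqrt X .
\end{equation}

The bound $F(\xi)\le2X$ cannot be improved for any $X$ or $\Gamma$.
Take any $\xi>0$ with $F(\xi)<2X$, and set $y_0=\xi^{1/\kappa}$ and $b=2X/(\kappa y_0^{\kappa-1})$.
We work in a constant Newtonian field, in units with $\Delta=y(0)=1$.
For small $\eta$, let $y(\psi)$ have the slopes $0$, $b$, and $1/\eta$ on the intervals $[0,\eta]$, $[\eta,1-\eta^2]$, and $[1-\eta^2,1]$, respectively.
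The container consists of an upper and a lower chamber, which occupy the first and the last interval, and a connecting tube of volume fraction $\eta$.
The volume fraction of the lower chamber, of order $\eta$, is adjusted to give the prescribed $X$.
As $\eta\to0$, nearly all the volume is at the top and nearly all the mass is at the bottom.
Uniformly in $\sigma$,
$$
\bar P\to1,\qquad\av{y^{\kappa-1}}\to1,\qquad y(\sigma)\to1+b\sigma,\qquad\av{w(\psi-\sigma)}\to2X(1-\sigma).
$$
With $P_0=\xi\bar P$, the two sides of Eq.~\eqref{master} tend to $F(\xi)-2X\sigma$ and $2X-2X\sigma$.
The inequality thus holds for small $\eta$, and Eq.~\eqref{model} realizes the ratio $\xi$.
The substance so obtained has three phases, which meet in a triple point at $\theta_0$.

The square root is not an artifact of this container.
Let us return to the rectangular box of Ref.~\cite{KK}, where $\psi$ is uniformly distributed.
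In units with $\Delta=\bar P=1$, the balance equation gives $P(1)-P(0)=2X$, and an integration by parts gives
\begin{equation}\label{parts}
\av{w(\psi-\sigma)}=P(1)-1-2X\sigma .
\end{equation}
Convexity implies $P(1/2)\le1$, so we may take $\psi_*\ge1/2$.
Since $P(1)-1\le2X$, Eq.~\eqref{main} improves to $F(\xi)\le X$ for all $X$.

To find the best constant at small $X$, introduce $h(\psi)=P(0)+2X\psi-P(\psi)$, whose average is $\bar h=P(0)+X-1$.
Adding $P(\sigma)-1$ to both sides of Eq.~\eqref{master} and using Eq.~\eqref{parts}, we turn the right-hand side into $2\bar h-h(\sigma)$.
On the left, $|P-1|\le2X$ implies $\av{y^{\kappa-1}}=1+O(X^2)$ and $\kappa[y(\sigma)-1]=P(\sigma)-1+O(X^2)$.
That side becomes $F(\xi)+(1-y_0^{\kappa-1})[P(\sigma)-1]+O(X^2)$.
By Eq.~\eqref{main}, only $\xi=1+O(\sqrt X)$ need be considered, so Eq.~\eqref{master} reads
\begin{equation}\label{boxineq}
\frac{(\xi-1)^2}{\Gamma}+O(X^{3/2})\le2\bar h-h(\sigma),
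\end{equation}
with an error that is uniform in $\sigma$ and in the profile.
Because $P$ is nondecreasing, $h(\psi)\le\min(2X\psi,h_{\max})$.
Integrating this, we find
$$
2\bar h-h_{\max}\le h_{\max}-\frac{h_{\max}^2}{2X}\le\frac X2 .
$$
To approach equality, take $y$ piecewise linear, with $P$ constant on $[0,1/2]$ and rising by $X$ on each of $[1/2,1-X]$ and $[1-X,1]$.
Then $h_{\max}=X+O(X^2)$ and $\bar h=3X/4+O(X^2)$.
Since Eq.~\eqref{master} is both necessary and sufficient, the supremum over all admissible substances in the box is
\begin{equation}\label{box}
\sup\left|\frac{P_0}{\bar P}-1\right|=\sqrt{\frac{\Gamma X}{2}}+O(X),
\end{equation}
and deviations of this size occur with either sign.

In general relativity, causality can replace the assumption on the adiabatic index.
Let $W=\epsilon+P>0$.
Along an adiabat, $d\epsilon=W\,dt/t$ and $d\log W/d\log t=1+c_s^2\le2$, where $c_s$ is the speed of sound.
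In place of Eq.~\eqref{env}, we get $\epsilon(tq)\le\epsilon+W(t^2-1)/2$, and Eq.~\eqref{stab} gives
$$
P'-P\ge t\,q\cdot\theta'-\tfrac12W(1+t^2)\qquad\mbox{for all }t>0 .
$$
Put $u=W_0/\bar W$ and $a=\alpha_{\min}/\alpha_{\max}$.
We apply this inequality from the local state to the state $0$ with $t=u$, and average.
We apply it again from the state $0$ to the top with $t=a/u$, using $\bar q\cdot\theta_{\rm top}\ge a\bar W$ and $P_{\rm top}\le\bar P$.
The two results are
$$
u^2-1\le\frac{2(P_0-\bar P)}{\bar W}\le u-\frac{a^2}{u}.
$$
Comparing the outer members gives $(u-1)^2(u+1)\le1-a^2$, so $u$ lies between the two positive values $u_\pm<2$ at which equality holds.
Both outer members increase with $u$, and they coincide at $u_\pm$, where their magnitude is $\sqrt{(1+u_\pm)(1-a^2)}$.
Every stable and causal fluid therefore satisfies
\begin{equation}\label{causal}
|\bar P-P_0|\le\frac{\sqrt3}{2}\,(\bar\epsilon+\bar P)\sqrt{1-\frac{\alpha_{\min}^2}{\alpha_{\max}^2}} .
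\end{equation}
We do not claim that this constant is optimal.

Let us see where particular substances lie within these bounds.
For a Newtonian ideal gas of index $\gamma$, the entropy per particle is $k_B\log(T^{1/(\gamma-1)}/n)$ plus a constant.
Equating the total entropies of the two states gives $\log(T/T_0)=(\gamma-1)\av{n\log(n/\bar n)}/\bar n$.
By the barometric law $\log(n/\bar n)=m(\psi-\psi_*)/k_BT$, the right-hand side is $(\gamma-1)Y$.
Hence,
\begin{equation}\label{ideal}
\bar P=K\bar\rho^{\gamma}\,e^{(\gamma-1)Y}
\end{equation}
in any container and any potential, with or without self-gravity.
In the rectangular box, $Y=X\coth X-1-\log(\sinh X/X)$ is the known entropy deficit per particle in units of $k_B$~\cite{Landsberg,SA}, and Eq.~\eqref{KK} is recovered.

When $y$ is linear in $\psi$, Eq.~\eqref{master} determines the EOS completely.
It becomes $[y_0-y(\sigma)][y_0^{\kappa-1}-\av{y^{\kappa-1}}]\le0$, and choosing $\sigma$ with $y(\sigma)^{\kappa-1}=\av{y^{\kappa-1}}$ forces $P_0=\av{P^{1/\Gamma}}^\Gamma$.
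This covers a cold Newtonian polytrope of exponent $\Gamma$.
It also covers a massless gas in any static spacetime, for which $\Gamma=4/3$ and $\bar P/P_0=\av{\alpha^{-4}}/\av{\alpha^{-3}}^{4/3}$.

For a weak field, suppose that $P(\theta)$ is smooth and has an invertible Hessian $H$.
Let $v$ be the variance of $\psi$ over the container, and let $\chi=({\bf e}\cdot\nabla)^2P$ with ${\bf e}$ held fixed.
Expanding about $\theta(\bar\psi)$, we have $\bar P\simeq P+v\chi/2$ and $\bar q\simeq q+v\nabla\chi/2$, so that $P_0\simeq P+v\,q\cdot H^{-1}\nabla\chi/2$.
Because $H^{-1}q=d\theta/d\log t$ along an adiabat,
\begin{equation}\label{smooth}
\bar P-P_0=\frac v2\left(\chi-\frac{d\chi}{d\log t}\right)+O(\Delta^3).
\end{equation}
For one species in the rectangular box, $v=g^2L^2/3$ and $\chi=\rho\,(\partial\rho/\partial P)_T$.
The relative correction is then $X^2/9$ for the classical monatomic gas and $X^2/15$ for the cold nonrelativistic Fermi gas.

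The quadratic law fails for an ordinary fluid at its critical point, where the stratification is known to be strong~\cite{crit}.
Consider a monatomic van der Waals fluid in the box with $T=T_c$ and $\bar n=n_c$, and write $\phi=n/n_c-1$ and $\tau=T/T_c-1$.
To leading order, the critical isotherm is $P/P_c=1+\frac32\phi^3$, and the coexisting phases below $T_c$ have $\phi^2=-4\tau$ and $P/P_c=1+4\tau$~\cite{vdW}.
The entropy per particle is $k_B\log[T^{3/2}(3n_c-n)/n]$ plus a constant.
For $\av\phi=0$, it follows that $S/Nk_B$ differs from its critical value by $\frac32\tau-\frac98\av{\phi^2}$.
In the box, the balance equation gives $\frac32\phi^3\simeq-Xz/L$ for $|z|\le L$, so $\av{\phi^2}\simeq\frac35(2X/3)^{2/3}$.
The state $0$ is a two-phase mixture, whose entropy shift is $\frac32\tau_0+\frac92\tau_0=6\tau_0$.
Equating the entropies gives $\tau_0\simeq-\frac3{16}\av{\phi^2}$.
Since $\bar P/P_c=1+O(X)$, we find
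\begin{equation}\label{vdW}
\frac{\bar P}{P_0}-1\simeq\frac9{20}\left(\frac{2X}{3}\right)^{2/3}.
\end{equation}
For $X=10^{-5}$, this is $1.6\times10^{-4}$, about seven orders of magnitude above $X^2/9$.

Finally, we apply the bound to a spherical Newtonian star of mass $M$ and radius $R$, taking $\Gamma=2$.
Following Ref.~\cite{KK}, we divide the star into cells, each in thermal equilibrium at its own temperature.
Let the $i$-th cell have volume $V_i$, mass $M_i$, and radial size at most $\delta r$.
Near the surface, $X_i$ need not be small.
However, $V_i\bar P_iX_i=M_i\Delta_i/2\le M_ig_{\max}\delta r/2$ in every cell, where $g_{\max}$ is the largest gravity in the star.
The virial theorem gives $3\sum_iV_i\bar P_i=\int GM(r)\,dM(r)/r\ge GM^2/2R$.
Equation~\eqref{G2} implies $|P_{0i}-\bar P_i|\le\bar P_i(2\sqrt{X_i}+X_i)$.
Summing with the Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{star}
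\frac{\sum_iV_i|P_{0i}-\bar P_i|}{\sum_iV_i\bar P_i}\le2\sqrt{X_\star}+X_\star,
\qquad
X_\star\equiv\frac{\sum_iV_i\bar P_iX_i}{\sum_iV_i\bar P_i}\le\frac{3g_{\max}}{g(R)}\,\frac{\delta r}{R}.
\end{equation}
The surface layers and any phase boundaries are included in this sum.
For centimeter-sized cells in a star of radius $10^4\,$km, the bound is about $10^{-4}\sqrt{g_{\max}/g(R)}$.

\section{SUMMARY AND DISCUSSION}

We have determined which averaged EOSs are possible for stable matter of bounded adiabatic index in a static gravitational field.
For a given profile, the complete answer is Eq.~\eqref{master}, in both Newtonian gravity and general relativity.
When only $X$ is known, the answer is Eq.~\eqref{main}, whose limits are approached already in Newtonian gravity.
The criterion $X\ll1$, inferred in Ref.~\cite{KK} from the ideal gas, is thus valid for all such matter.
The accuracy it guarantees, however, is of order $\sqrt X$.
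The order $X^2$ relies on a smooth EOS, as the van der Waals fluid shows.
The substances that approach the bounds are thermodynamic models, and we do not claim that a known material does so.

The gravitational field equations were not used in Eqs.~\eqref{master}, \eqref{main}, and \eqref{causal}.
These results therefore hold in any theory in which matter couples minimally to a static metric.
They involve the range of the redshift across the container, but not the curvature.
Two situations need separate comment:
\begin{enumerate}
\item Local equilibrium fails when the de Broglie wavelength is comparable to the container or to the scale of the field; see Ref.~\cite{Kothawala} for a perturbative treatment of a freely falling box.
For nonrelativistic free particles of any statistics within hard walls in an external potential, the usual variational argument still gives a bound.
Let $E$ and $\Omega$ be the kinetic and potential energies of the canonical state, and let $E_0$ and $\Omega_0$ be those of the state of least kinetic energy with the same entropy.
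The canonical state minimizes the total energy at fixed entropy, so $0\le E-E_0\le\Omega_0-\Omega\le\bar\rho V\Delta$.
With $\bar PV=2E/3$ and $P_0V=2E_0/3$, this gives $1-4X/3\le P_0/\bar P\le1$ for any particle number and wavelength.
We have not obtained a corresponding result for general interactions.

\item When the container approaches an event horizon, $\Delta$ diverges, and Eq.~\eqref{main} no longer keeps the correction small.
The correction can then really be large.
For a massless gas in a Rindler box, $\bar P/P_0=\av{\alpha^{-4}}/\av{\alpha^{-3}}^{4/3}$ grows as $(\alpha_{\max}/\alpha_{\min})^{1/3}$.
\end{enumerate}

\end{document}
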